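\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\FSym}{FSym}

\title[Sparse defects and simple groups]{From sparse defects to simple amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of two theorems of Kionke and Schesler: some $2$-generated residually finite amenable group has an infinite simple quotient, and every finitely generated residually finite (amenable) group lies in a finitely generated simple (amenable) LEF group. One construction yields both results, and it needs only two generators in the second one as well. The simple group inherits its F{\o}lner sets from groups that are amenable for trivial reasons, so neither random walks nor extensive amenability are needed.
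\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be an infinite, finitely generated, residually finite group. With every subset $U\subseteq H$ we associate a $2$-generated permutation group $\Gamma_U$ that contains $H$. Suppose that $U$ arises from a periodic set by adding or deleting one point, which we call a \emph{defect}. Then $\Gamma_U$ is visibly amenable whenever $H$ is. The observation behind this article is that words of bounded length cannot tell one defect from a sparse periodic family of defects. We may therefore make $U$ periodic again without losing a given F{\o}lner set, insert a new defect, and repeat. The group obtained in the limit keeps all these F{\o}lner sets, and it is simple. This has two applications.

\subsection*{Application 1: simple amenable groups with two generators}
The first infinite, finitely generated, simple amenable groups are due to Juschenko and Monod~\cite{JM}, who proved the amenability of the simple groups that Matui~\cite{Matui} had obtained from minimal subshifts. Later examples have intermediate growth~\cite{Nek18} or, according to a recent preprint~\cite{OpenAI}, a finite presentation. Juschenko~\cite[Question B.5]{Juschenko} asked for an example with two generators. Kionke and Schesler~\cite[Theorem 1.1]{KS} supplied one by proving the following.

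\begin{theorem}[Corollary~\ref{cor:main}]\label{thm:intro-1}
Some $2$-generated, residually finite, amenable group maps onto an infinite simple group.
\end{theorem}

Their proof develops the structure theory of telescopes of groups. Two generators are found with theorems of Nagura and Jordan, and simplicity is derived from a normal form. Amenability requires a second normal form, a computation of groups of germs, and the criterion of Juschenko, Nekrashevych and de la Salle~\cite{JNS}. The proof given here needs none of these. About amenability we use only F{\o}lner's criterion and the stability of amenable groups under subgroups, quotients, extensions and directed unions.

\subsection*{Application 2: an embedding theorem}
Matte Bon~\cite{MB} embedded bounded automaton groups into finitely generated simple amenable groups. In~\cite[Theorem 1.2]{KS} this is extended to all finitely generated, residually finite amenable groups. We recover that theorem in full, with ``finitely generated'' improved to ``$2$-generated'' in the conclusion. Following~\cite{VG}, a group is called \emph{LEF} if each of its finite subsets admits an injection into a finite group that respects all products staying in the subset.

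\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro-2}
For every finitely generated, residually finite group $H$ there are homomorphisms
$H\xrightarrow{\iota}G\xrightarrow{\pi}Q$ such that
\begin{enumerate}
\item $G$ is $2$-generated and residually finite,
\item $Q$ is infinite, simple and LEF,
\item $\pi$ is surjective and $\pi\circ\iota$ is injective,
\item $G$ and $Q$ are amenable if $H$ is amenable.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:intro-1} follows by taking $H=\Z$. Our construction differs from the one in~\cite{KS}, and we do not address the results of that paper on frames and Grothendieck pairs.

\subsection*{Earlier work on the method}
Preserving finitely many relations at each of a sparse sequence of scales is an idea of Grigorchuk~\cite{Grigorchuk}. Nekrashevych~\cite{Nek20} adapted it to produce many growth types of simple groups. He also splits a neighbourhood of a point according to the parity of the depth, as we do in~\eqref{eq:T}. For periodic $U$ the group $\Gamma_U$ lies in a wreath product of the kind that Cortez and Medynets~\cite{CM} use to prove amenability for full groups of odometers. What we add is the passage through a single defect in Lemmas~\ref{lem:one-defect} and~\ref{lem:many-defects}, which replaces~\cite{JNS}.

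The remaining ingredients are familiar, and we prove what we need of them. The commutator arguments of Section~\ref{sec:simple} come from the theory of topological full groups~\cite{Matui,Nek19}. Generators similar to those of Lemma~\ref{lem:generators} occur in~\cite{OpenAI}. Merging commuting generators of coprime orders is also the device used in~\cite{KS}, and Lemma~\ref{lem:D} is a version of the reduction to perfect groups in~\cite{KS22}. For the LEF property of full groups see~\cite{GM} and, in the case of Toeplitz subshifts,~\cite{Ma}. The cover $G$ is a diagonal product in the style of B.~H.~Neumann~\cite{Neumann}; see also~\cite{Mimura}.

\subsection*{Organization of the article}
The groups $\Gamma_U$ are defined in Section~\ref{sec:definitions}. In Section~\ref{sec:amenable} we construct a set $T$ and prove that $Q=\Gamma_T$ is amenable if $H$ is. Section~\ref{sec:simple} shows that $Q$ is simple, and Section~\ref{sec:cover} provides $G$ and completes the proofs. We close with a question in Section~\ref{sec:questions}.

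\section{Definitions and an example}\label{sec:definitions}

\subsection{Notation}
Permutations act from the left, $[g,h]$ stands for $ghg^{-1}h^{-1}$, and $\sd$ is the symmetric difference. We fix an infinite residually finite group $H=\langle s_1,\dots,s_k\rangle$ with commutator subgroup $H'$. We also fix a strictly descending sequence $\mathcal N$ of normal subgroups of finite index in $H$ that starts with $H$ and has trivial intersection. A statement holds for \emph{all sufficiently small} $N\in\mathcal N$ if it fails for only finitely many. A set $P\subseteq H$ is \emph{$N$-periodic} if $PN=P$, and \emph{periodic} if this holds for some $N\in\mathcal N$.

\subsection{Balanced tuples}
For $n\geq 3$ consider the group
\[
D_n=\{(h_1,\dots,h_n)\in H^n \mid h_1\cdots h_n\in H'\}.
\]
Any $n-1$ entries of an element of $D_n$ can be prescribed. For $i\neq j$ let $e_{i,j}(h)\in D_n$ have the entry $h$ in position $i$, the entry $h^{-1}$ in position $j$, and $1$ elsewhere.

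\begin{lemma}\label{lem:D}
The elements $e_{i,j}(s_\ell)$ generate $D_n$. If $n$ is large enough, then $H$ embeds into $D_n$.
\end{lemma}

\begin{proof}
The subgroup generated by the $e_{i,j}(s_\ell)$ projects onto each factor of $H^n$, so it intersects each factor in a normal subgroup. For distinct $i,j,j'$ the commutator $[e_{i,j}(s_\ell),e_{i,j'}(s_{\ell'})]$ is the element $[s_\ell,s_{\ell'}]$ of the $i$-th factor. Hence the subgroup contains $(H')^n$. Modulo $(H')^n$ the maps $e_{i,j}$ are homomorphisms and every $(h_1,\dots,h_n)\in D_n$ equals $\prod_{i<n}e_{i,n}(h_i)$. This proves the first claim.

Let $q$ be the order of the torsion subgroup of $H/H'$. The $q$-th powers in $H/H'$ form a free abelian group, say with basis $t_1H',\dots,t_rH'$. Thus there are homomorphisms $\chi_j\colon H\to\Z$ with $h^q\in t_1^{\chi_1(h)}\cdots t_r^{\chi_r(h)}H'$. For $n\geq q+r$ the map
\[
h\mapsto\bigl(\underbrace{h,\dots,h}_{q},\,t_1^{-\chi_1(h)},\dots,t_r^{-\chi_r(h)},\,1,\dots,1\bigr)
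\]
is an injective homomorphism into $D_n$.
\end{proof}

\subsection{The groups $\Gamma_U$}
Choose distinct primes $p_0,\dots,p_k\geq5$ and an odd number $n\geq 3+p_0+\dots+p_k$ such that $H$ embeds into $D=D_n$. Put $A=\Alt(n)$ and
\[
X=H\times\{1,\dots,n\}.
\]
The sets $H\times\{i\}$ are the \emph{sheets} of $X$. We view $D$ and $A$ as subgroups of $\Sym(X)$ via
\[
(h_1,\dots,h_n)(x,i)=(h_ix,i),\qquad \sigma(x,i)=(x,\sigma(i)).
\]
Then $\sigma e_{i,j}(h)\sigma^{-1}=e_{\sigma(i),\sigma(j)}(h)$. For $U\subseteq H$ and $\sigma\in A$, let $\sigma|_U$ act as $\sigma$ on the points $(x,i)$ with $x\in U$ and fix all other points. The map $\sigma\mapsto\sigma|_U$ is a homomorphism, whose image we denote by $A|_U$.

Fix disjoint cycles $c_0,\dots,c_k\in A$ of lengths $p_0,\dots,p_k$ that do not move $1,2,3$. For $1\leq\ell\leq k$ pick a point $i_\ell$ moved by $c_\ell$ and put
\[
\beta_\ell=e_{i_\ell,1}(s_\ell)\,c_\ell\,e_{i_\ell,1}(s_\ell)^{-1}.
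\]
This element has order $p_\ell$ and is supported on the sheets moved by $c_\ell$. Moreover,
\begin{equation}\label{eq:beta}
\beta_\ell c_\ell^{-1}=e_{i_\ell,1}(s_\ell)\,e_{c_\ell(i_\ell),1}(s_\ell)^{-1}=e_{i_\ell,c_\ell(i_\ell)}(s_\ell).
\end{equation}

\begin{definition}
Let $F$ be the free group on $a,b$. For $U\subseteq H$ let $\Gamma_U$ be the image of the homomorphism $\rho_U\colon F\to\Sym(X)$ given by
\[
\rho_U(a)=(1,2,\dots,n),\qquad
\rho_U(b)=(1,2,3)\cdot\beta_1\cdots\beta_k\cdot c_0|_U .
\]
\end{definition}

\begin{example}
For Theorem~\ref{thm:intro-1} one can take $H=\Z$ and $n=15$. Then $a$ rotates the fifteen sheets, and the non-trivial cycles of $b$ are
\[
\begin{array}{ll}
\bigl((x,1),(x,2),(x,3)\bigr) & \text{for } x\in\Z,\\[2pt]
\bigl((x+1,4),(x,5),(x,6),(x,7),(x,8)\bigr) & \text{for } x\in\Z,\\[2pt]
\bigl((x,9),(x,10),\dots,(x,15)\bigr) & \text{for } x\in U.
\end{array}
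\]
\end{example}

\begin{lemma}\label{lem:generators}
We have $\Gamma_U=\langle D,A,A|_U\rangle$. For each $d\in D$ there is a word $w_d\in F$ such that $\rho_U(w_d)=d$ for all $U\subseteq H$.
\end{lemma}

\begin{proof}
Both generators of $\Gamma_U$ lie in $\langle D,A,A|_U\rangle$. The $k+2$ factors of $\rho_U(b)$ have disjoint supports, and their orders divide the distinct primes $3,p_1,\dots,p_k,p_0$, respectively. So each factor is a power of $\rho_U(b)$, with an exponent that does not depend on $U$. As $n$ is odd, $(1,2,3)$ and $(1,2,\dots,n)$ generate $A$. The $A$-conjugates of the elements~\eqref{eq:beta} generate $D$ by Lemma~\ref{lem:D}. None of the words used so far depends on $U$. Finally, the $A$-conjugates of $c_0|_U$ generate $A|_U$, because $A$ is simple.
\end{proof}

We record two facts on how $\rho_U$ depends on $U$. First, $H$ acts freely on $X$ from the right by $(x,i)h=(xh,i)$. This action commutes with $D$ and $A$, and $h$ carries $\sigma|_U$ to $\sigma|_{Uh}$. Therefore
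\begin{equation}\label{eq:translation}
\rho_{Uh}(w)(zh)=\bigl(\rho_U(w)(z)\bigr)h\qquad(w\in F,\ z\in X,\ h\in H).
\end{equation}
In particular $\rho_{Uh}$ and $\rho_U$ have the same kernel.

Second, under $\rho_U$ each of the letters $a^{\pm1},b^{\pm1}$ sends $(x,i)$ to a point $(sx,j)$ with $s\in\{1,s_1^{\pm1},\dots,s_k^{\pm1}\}$, and this point depends on $U$ only through whether $x\in U$. Let $B_w\subseteq H$ be the ball about $1$ whose radius is the length $\abs{w}$ of $w$. Applying $w$ letter by letter, we find
\begin{equation}\label{eq:local}
U\cap B_wy=V\cap B_wy\quad\Longrightarrow\quad\rho_U(w)(y,i)=\rho_V(w)(y,i).
\end{equation}

\section{Sparse defects and amenability}\label{sec:amenable}

\subsection{One defect and many defects}

\begin{lemma}\label{lem:one-defect}
Let $P\subseteq H$ be periodic and let $x\in H$. If $H$ is amenable, then so is $\Gamma_{P\sd\{x\}}$.
\end{lemma}

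\begin{proof}
Let $P$ be $N$-periodic, where $N\in\mathcal N$, and let $W\leq\Sym(X)$ be the centralizer of the right action of $N$. This action is free and has a finite number $t$ of orbits, so $W\cong N^t\rtimes\Sym(t)$ is amenable. By~\eqref{eq:translation} we have $\Gamma_P\leq W$. The generators of $\Gamma_{P\sd\{x\}}$ differ from those of $\Gamma_P$ at only finitely many points. Hence $\Gamma_{P\sd\{x\}}\leq\FSym(X)\,W$, where $\FSym(X)$ is the group of finitely supported permutations. Since $\FSym(X)$ is locally finite and normal in $\Sym(X)$, this product is amenable.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:many-defects}
Let $P\subseteq H$ be periodic, let $x\in H$ and let $w\in F$. For all sufficiently small $N\in\mathcal N$ and all non-empty sets $E\subseteq xN$ we have
\[
\rho_{P\sd E}(w)=1\iff\rho_{P\sd\{x\}}(w)=1.
\]
\end{lemma}

\begin{proof}
Take $N$ so small that $P$ is $N$-periodic and $B_w$ injects into $H/N$. Then each set $B_wy$ contains at most one point of $xN$. Moreover, by~\eqref{eq:translation} the kernel of $\rho_{P\sd E}$ does not change if $E$ is replaced by $E\nu$ with $\nu\in N$.

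Suppose that $\rho_{P\sd\{x\}}(w)=1$. Then $\rho_{P\sd\{x'\}}(w)=1$ for every $x'\in xN$. Given $(y,i)\in X$, choose $x'\in xN$ with $E\cap B_wy=\{x'\}\cap B_wy$: take the point of $E\cap B_wy$ if there is one, and otherwise any point of the infinite set $xN$ outside $B_wy$. By~\eqref{eq:local},
\[
\rho_{P\sd E}(w)(y,i)=\rho_{P\sd\{x'\}}(w)(y,i)=(y,i).
\]

Suppose instead that $\rho_{P\sd\{x\}}(w)$ moves a point $(y,i)$. Take $N$ so small that in addition $xN\cap B_wy\subseteq\{x\}$. After translating $E$ by an element of $N$, we may assume that $x\in E$. Then $E\cap B_wy=\{x\}\cap B_wy$, and by~\eqref{eq:local} the permutation $\rho_{P\sd E}(w)$ moves $(y,i)$ too.
\end{proof}

\subsection{The group $Q$}
Enumerate $H=\{g_1,g_2,\dots\}$ and put $S=\{1,a^{\pm1},b^{\pm1}\}\subseteq F$. Starting from $N_0=C_0=T_0=H$, we recursively choose a subgroup $N_m\in\mathcal N$, a coset $C_m$ of $N_m$, and an $N_m$-periodic set $T_m$. For $m\geq1$ we proceed as follows.
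\begin{enumerate}
\item \emph{Insert a defect.} Pick $x_m\in C_{m-1}\setminus\{g_m\}$ and put $U_m=T_{m-1}\sd\{x_m\}$.
\item \emph{Record a F{\o}lner set.} If $H$ is amenable, Lemma~\ref{lem:one-defect} provides a finite non-empty set $\Phi_m\subseteq F$ with
\begin{equation}\label{eq:folner}
\abs{\rho_{U_m}(S\Phi_m)}\leq\bigl(1+\tfrac1m\bigr)\abs{\rho_{U_m}(\Phi_m)}.
\end{equation}
Otherwise put $\Phi_m=\{1\}$. Let $R_m\geq m$ be an upper bound for the lengths of the words in $S\Phi_m$.
\item \emph{Repeat the defect sparsely.} Choose $N_m\subsetneq N_{m-1}$ in $\mathcal N$ so small that $g_m\notin x_mN_m$ and that the conclusion of Lemma~\ref{lem:many-defects} holds for $P=T_{m-1}$, $x=x_m$, $N=N_m$ and the finitely many words of length at most $2R_m$. Put $C_m=x_mN_m$ and $T_m=T_{m-1}\sd C_m$.
\end{enumerate}
The subgroups $N_m$ have trivial intersection, the cosets $C_0\supsetneq C_1\supsetneq\cdots$ have empty intersection, and $T_m=C_0\sd\cdots\sd C_m$. We define
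\begin{equation}\label{eq:T}
T=\bigcup_{j\geq0}\,(C_{2j}\setminus C_{2j+1})\qquad\text{and}\qquad Q=\Gamma_T.
\end{equation}
Thus $T$ consists of the points that lie in an odd number of the cosets $C_j$. It follows that
\[
C_m\setminus C_{m+1}\ \subseteq\ T_{m-1}\sd T\ \subseteq\ C_m .
\]
So both $T$ and $T_m$ differ from $T_{m-1}$ by a non-empty subset of $x_mN_m$, and the choice of $N_m$ gives
\begin{equation}\label{eq:relations}
\rho_T(w)=1\iff\rho_{U_m}(w)=1\iff\rho_{T_m}(w)=1
\qquad\text{if }\abs{w}\leq2R_m.
\end{equation}

\begin{proposition}\label{prop:amenable}
If $H$ is amenable, then so is $Q$.
\end{proposition}

\begin{proof}
By~\eqref{eq:relations}, two words in $S\Phi_m$ have the same image under $\rho_T$ if and only if they have the same image under $\rho_{U_m}$. Hence~\eqref{eq:folner} holds with $\rho_T$ in place of $\rho_{U_m}$, and the sets $\rho_T(\Phi_m)$ form a F{\o}lner sequence in $Q$.
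\end{proof}

\section{Simplicity of $Q$}\label{sec:simple}

We first find large finite alternating groups in $Q$. Then we show that every non-trivial normal subgroup meets one of them non-trivially.

\begin{lemma}\label{lem:cosets}
The group $Q$ contains $A|_{N_m}$ for every $m$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the family of all $V\subseteq H$ with $A|_V\leq Q$. It contains $H$ and $T$ by Lemma~\ref{lem:generators}. Since $A$ is perfect, the identities
\[
\sigma|_{H\setminus V}=\sigma\cdot(\sigma|_V)^{-1},\qquad
[\sigma|_U,\tau|_V]=[\sigma,\tau]|_{U\cap V}
\]
show that $\mathcal B$ is a Boolean algebra. Given $h\in H$ and a $3$-cycle $\sigma\in A$, choose $d\in D$ with entry $h$ in the three positions moved by $\sigma$. Then $d\,\sigma|_V\,d^{-1}=\sigma|_{hV}$. Hence $\mathcal B$ is invariant under left translations, and it suffices to show that $C_m\in\mathcal B$.

Put $V_m=\bigcup_{j\geq0}(C_{m+2j}\setminus C_{m+2j+1})$, so that $V_0=T\in\mathcal B$. Suppose that $V_m\in\mathcal B$, and pick $h\in N_m\setminus N_{m+1}$. As both subgroups are normal, we have $hC_m=C_m$ and $h^{-1}C_{m+1}\subseteq C_m\setminus C_{m+1}\subseteq V_m$. Therefore $C_m=V_m\cup hV_m$ lies in $\mathcal B$, and so does $V_{m+1}=C_m\setminus V_m$. The claim follows by induction.
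\end{proof}

Choose a transversal $Y_m$ for $N_m$ in $H$ and put $Z_m=Y_m\times\{1,\dots,n\}$. Every point of $X$ is uniquely of the form $z\nu$ with $z\in Z_m$ and $\nu\in N_m$. The rule $\lambda(z\nu)=\lambda(z)\nu$ therefore identifies the simple group $\Alt(Z_m)$ with a subgroup $L_m\leq\Sym(X)$.

\begin{lemma}\label{lem:alternating}
We have $A\leq L_m\leq Q$ for every $m$.
\end{lemma}

\begin{proof}
The elements of $A$ commute with the right action and induce even permutations of $Z_m$, so $A\leq L_m$.

Consider three points $(y,i),(y',i'),(y'',i'')$ of $Z_m$ in distinct sheets. Choose $d\in D$ with entries $y,y',y''$ in the positions $i,i',i''$. The $3$-cycle of $L_m$ through these points is $d\,(i,i',i'')|_{N_m}\,d^{-1}$, which lies in $Q$ by Lemma~\ref{lem:cosets}.

Now let $z_1,z_2,z_3\in Z_m$ be any three distinct points. Choose $u,v\in Z_m$ in two distinct sheets that contain none of them. The three cycles $(u,v,z_j)$ lie in $Q$ and generate $\Alt(\{u,v,z_1,z_2,z_3\})$. So $Q$ contains every $3$-cycle of $L_m$.
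\end{proof}

\begin{theorem}\label{thm:simple}
The group $Q$ is simple.
\end{theorem}

\begin{proof}
The sets $zN_j$ with $z\in X$ and $j\geq0$ form a basis of a Hausdorff topology on $X$. The groups $D$ and $A$ permute these sets. The set $T\times\{1,\dots,n\}$ is open and closed, since both $T$ and $H\setminus T$ are unions of periodic sets $C_j\setminus C_{j+1}$. Hence $Q=\langle D,A,A|_T\rangle$ acts by homeomorphisms.

Let $M$ be a normal subgroup of $Q$ containing an element $g\neq1$. By continuity there is a set $O=zN_j$ with $g(O)\cap O=\emptyset$. For $m=j+2$ the set $O$ is a union of at least four $N_m$-orbits. So there are non-commuting elements $\lambda,\mu\in L_m$ supported in $O$. The element $g\lambda^{-1}g^{-1}$ is supported in $g(O)$ and thus commutes with $\mu$. Consequently
\[
1\neq[\lambda,\mu]=[[\lambda,g],\mu]\in M\cap L_m .
\]
As $L_m$ is simple, we obtain $A\leq L_m\leq M$. Then $M$ also contains $A|_T=[A,A|_T]$ and the elements $\beta_\ell$, which are $D$-conjugates of elements of $A$. Thus $M$ contains $\rho_T(a)$ and $\rho_T(b)$, and $M=Q$.
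\end{proof}

\section{A residually finite cover of $Q$}\label{sec:cover}

Since $T_m$ is $N_m$-periodic, \eqref{eq:translation} shows that $\rho_{T_m}$ induces an action
\[
\theta_m\colon F\to\Sym(X/N_m)
\]
on the finite set of $N_m$-orbits.

\begin{lemma}\label{lem:limit}
Let $w\in F$. For all large $m$ we have $\theta_m(w)=1$ if and only if $\rho_T(w)=1$.
\end{lemma}

\begin{proof}
If $\rho_T(w)=1$, then $\rho_{T_m}(w)=1$ for large $m$ by~\eqref{eq:relations}, and so $\theta_m(w)=1$. Suppose that $\rho_T(w)$ sends $z=(y,i)$ to $z'\neq z$. For large $m$ the sets $T_m$ and $T$ agree on $B_wy$, and $z'N_m\neq zN_m$. By~\eqref{eq:local} the permutation $\theta_m(w)$ then moves $zN_m$.
\end{proof}

\begin{theorem}\label{thm:main}
Every finitely generated, residually finite group $H$ admits a homomorphism $\iota$ to a $2$-generated, residually finite group $G$ that has an infinite simple LEF quotient $\pi\colon G\to Q$ with $\pi\circ\iota$ injective. If $H$ is amenable, then $G$ and $Q$ can be chosen amenable.
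\end{theorem}

\begin{proof}
Replacing $H$ by $H\times\Z$, we may assume that $H$ is infinite, so that the construction above applies. The group $Q=\Gamma_T$ is simple by Theorem~\ref{thm:simple}, and it is infinite since it contains $D$. Choose a preimage $\tilde g\in F$ of each $g\in Q$. For a finite set $K\subseteq Q$, apply Lemma~\ref{lem:limit} to the words $\tilde f\tilde g^{-1}$ and $\tilde f\tilde g\tilde h^{-1}$ with $f,g,h\in K$. It shows that for large $m$ the map $g\mapsto\theta_m(\tilde g)$ is injective on $K$ and respects the products that stay in $K$. Hence $Q$ is LEF.

Let $G$ be the image of
\[
\theta=(\theta_m)_{m\geq1}\colon F\to\prod_{m\geq1}\Sym(X/N_m).
\]
This group is $2$-generated and residually finite. By Lemma~\ref{lem:limit}, the rule $\pi(\theta(w))=\rho_T(w)$ defines an epimorphism $\pi\colon G\to Q$ whose kernel lies in the locally finite group $\bigoplus_m\Sym(X/N_m)$. If $H$ is amenable, then $Q$ is amenable by Proposition~\ref{prop:amenable}, and therefore so is $G$.

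Finally, for $d\in D$ put $\iota(d)=\theta(w_d)$, with $w_d$ as in Lemma~\ref{lem:generators}. The $m$-th coordinate of $\iota(d)$ is the permutation of $X/N_m$ induced by $d$. So $\iota\colon D\to G$ is a homomorphism, and $\pi(\iota(d))=\rho_T(w_d)=d$. We conclude by restricting $\iota$ to a copy of $H$ in $D$.
\end{proof}

\begin{corollary}\label{cor:main}
Some infinite, $2$-generated, residually finite, amenable group maps onto an infinite simple group. This quotient is $2$-generated and amenable.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $H=\Z$.
\end{proof}

\section{Questions}\label{sec:questions}

Our proof of amenability needs the subgroups $N_m$ to decrease quickly, at a rate dictated by the F{\o}lner sets chosen along the way. The proof of simplicity makes no such demand.

\begin{question}
Let $H$ be amenable. Let $H=C_0\supsetneq C_1\supsetneq\cdots$ be arbitrary cosets of members of $\mathcal N$ with empty intersection, and define $T$ by~\eqref{eq:T}. Must $\Gamma_T$ be amenable?
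\end{question}

\end{document}
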